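\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ppar}{${}$\par}
\newcommand{\N}{\mathbb N}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\CZ}{\mathcal{CZ}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\CS}{\mathcal{CS}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\wt}{wt}

\title[Cyclotomic multiple zeta values]{An elementary proof of Zagier-Hoffman's conjectures in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

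\begin{document}

\begin{abstract}
Im, Kim, Le, Ngo Dac and Pham found, for every $N$, a basis of the space spanned by the $N$th cyclotomic multiple zeta values of given weight in positive characteristic. Their proof uses dual $t$-motives of higher level, the Anderson-Brownawell-Papanikolas criterion and a descent through cyclotomic extensions.

We give a short and self-contained proof of their theorem, for all $q$, all $N$ and all weights, which uses none of these tools. The basis is deformed into series in two variables $t$ and $z$. At $t=0$ a comparison of degrees shows that these series are linearly independent, and a lemma of linear algebra carries the independence over to their values.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Classical multiple zeta values} \ppar

The multiple zeta values (MZV's) are the real numbers
\[ \zeta(n_1,\dots,n_r)=\sum_{0<k_1<\dots<k_r} k_1^{-n_1}\cdots k_r^{-n_r}, \qquad n_i\geq 1,\ n_r\geq 2. \]
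Inserting powers of $N$th roots of unity in the summand gives the cyclotomic MZV's. Zagier \cite{Zag94} conjectured the dimension of the $\mathbb Q$-span of the MZV's of weight $n_1+\dots+n_r=w$, and Hoffman \cite{Hof97} conjectured a basis. Brown \cite{Bro12} showed that Hoffman's family spans, and Deligne \cite{Del10} obtained results of the same kind for $N=2,3,4,8$. The linear independence of these families is an open problem.

\subsection{Multiple zeta values in positive characteristic} \ppar

Let $\N=\{1,2,\dots\}$, $k=\mathbb F_q$, $A=k[\theta]$ and $K=k(\theta)$, and let $A_+$ be the set of monic elements of $A$. Fix $N\in\N$. Write $\Gamma_N\subset\bar k^\times$ for the group of $N$th roots of unity and $\gamma_N$ for its order, and set
\[ k_N=k(\Gamma_N),\quad A_N=k_N[\theta],\quad K_N=k_N(\theta),\quad K_{N,\infty}=k_N(\!(1/\theta)\!). \]

An \emph{array} of depth $r\geq0$ is a matrix
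$\fu=\left(\begin{smallmatrix}\epsilon_1&\dots&\epsilon_r\\ s_1&\dots&s_r\end{smallmatrix}\right)$
with $\epsilon_i\in\Gamma_N$ and $s_i\in\N$. Its weight is $\wt(\fu)=s_1+\dots+s_r$. We call $\fu$ \emph{reduced} if no $s_i$ is divisible by $q$. Put $\ell_d=\prod_{i=1}^d(\theta-\theta^{q^i})$ for $d\geq0$. Two elements of $K_{N,\infty}$ are attached to $\fu$:
\[
\zeta_A(\fu)=\sum_{\substack{a_1,\dots,a_r\in A_+\\ \deg a_1>\dots>\deg a_r}}\frac{\epsilon_1^{\deg a_1}\cdots\epsilon_r^{\deg a_r}}{a_1^{s_1}\cdots a_r^{s_r}},
\qquad
\Li(\fu)=\sum_{d_1>\dots>d_r\geq0}\frac{\epsilon_1^{d_1}\cdots\epsilon_r^{d_r}}{\ell_{d_1}^{s_1}\cdots\ell_{d_r}^{s_r}}.
\]
The first is the cyclotomic MZV, due to Thakur \cite{Tha04} for $N=1$ and to Harada \cite{Har23} in general. The second is a Carlitz multiple polylogarithm (CMPL) at roots of unity. We let $\CZ_{N,w}$ and $\CL_{N,w}$ be the $K_N$-spans of the $\zeta_A(\fu)$ and of the $\Li(\fu)$, respectively, for $\fu$ of weight $w$.

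\subsection{Statement of the main theorems} \ppar

\subsubsection{Main results}

Our purpose is to give a simple proof of the two main theorems of Im, Kim, Le, Ngo Dac and Pham \cite{IKLNP2}.

\begin{theoremx}[Hoffman's conjecture in positive characteristic] \label{thm:A}
For all $N,w\in\N$, the family
\[ \CS_{N,w}=\big(\Li(\fu):\ \fu \text{ reduced of weight } w\big) \]
is a $K_N$-basis of $\CZ_{N,w}$.
\end{theoremx}

\begin{theoremx}[Zagier's conjecture in positive characteristic] \label{thm:B}
The dimension $d_N(w)$ of $\CZ_{N,w}$ over $K_N$ is given by
\[
d_N(w)=\begin{cases}
\gamma_N(\gamma_N+1)^{w-1} & \text{if } 1\leq w<q,\\
\gamma_N(\gamma_N+1)^{q-1}-\gamma_N & \text{if } w=q,\\
\gamma_N\sum_{i=1}^{q-1}d_N(w-i)+d_N(w-q) & \text{if } w>q.
\end{cases}
\]
\end{theoremx}

Like the original proof, ours computes the coordinates of any cyclotomic MZV in the basis. It also shows that the sum of the spaces $\CZ_{N,w}$ over all $w$ is direct, which was known from \cite{Cha14,Har23}. Those two papers further pass from independence over $K_N$ to independence over $\overline K$. That step is not part of Theorems \ref{thm:A} and \ref{thm:B}, and we do not reprove it.

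\subsubsection{Known results}

\begin{itemize}
\item For $N=1$, the conjectures are due to Todd \cite{Tod18} and Thakur \cite{Tha17}. Ngo Dac \cite{ND21} proved the upper bound on the dimension. The lower bound was proved by Im, Kim, Le, Ngo Dac and Pham \cite{IKLNP1}, who also treated $N=q-1$, and independently by Chang, Chen and Mishiba \cite{CCM23}.

\item The case of arbitrary $N$ was settled in \cite{IKLNP2}. The upper bound there comes from the algorithm of \cite{ND21}, applied to MZV's and then to CMPL's. For the lower bound, the Anderson-Brownawell-Papanikolas (ABP) criterion \cite{ABP04} leads to Frobenius difference equations of order $[k_N:k]$. These are solved within an induction on $N+w$, which also involves the Carlitz period and the upper bound.

\item For $N=1$, the upper bound has since been simplified. Im, Kim and Ngo Dac \cite{IKN26} compared MZV's with CMPL's directly and gave an explicit form of the relations used by the algorithm. These are now called carry relations, and Lai \cite[\S 2]{Lai26} gives a short account of them. Both papers quote the lower bound from \cite{CCM23,IKLNP1}.
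\end{itemize}

As far as we know, all earlier proofs of the lower bound rely on the ABP criterion, even for $N=1$.

\subsection{Outline of the proof and plan of the paper} \ppar

The proof has two parts, which are independent of each other. The references below are given for credit only, since everything we use is proved in the text.

\subsubsection{Part A: the family $\CS_{N,w}$ spans}

\begin{itemize}
\item[{\bf (A1)}] Carlitz's generating function for power sums gives $\CZ_{N,w}\subset\CL_{N,w}$. For $N=1$, a different direct proof, based on Chen's product formula, is in \cite[\S 3]{IKN26}.

\item[{\bf (A2)}] Modulo $\theta$, the carry relations have at most two terms. They show at once that $\CL_{N,w}$ is spanned by cyclotomic MZV's and also by $\CS_{N,w}$. Congruences modulo $\theta^q-\theta$ are used in \cite{IKLNP1,IKLNP2} to change generators after the algorithm has been run. Here they replace the algorithm.
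\end{itemize}

\subsubsection{Part B: the family $\CS_{N,w}$ is linearly independent}

This part contains the main simplification.

\begin{itemize}
\item[{\bf (B1)}] We deform $\Li(\fu)$ into a series $L_\fu(t,z)$. Up to normalization, it is the series of Anderson-Thakur \cite{AT09}, Chang \cite{Cha14} and Harada \cite{Har23}. We regard it as a Mahler function of $z$, as Denis \cite{Den06} did for Carlitz logarithms (see also \cite{Est26,Pel10}). Unlike the Frobenius twist, the substitution $z\mapsto z^q$ fixes the roots of unity, so $[k_N:k]$ plays no role.

\item[{\bf (B2)}] We prove that the $L_\fu$ with $\fu$ reduced are linearly independent by setting $t=0$. This was suggested by the reductions modulo $t-t^q$ of certain matrices in \cite{IKLNP2}. At $t=0$ the deformation of the Carlitz period degenerates to a monomial, and the usual argument by a minimal relation applies (compare \cite{DDMS11} for hyperlogarithms).

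\item[{\bf (B3)}] Following Mahler \cite{Mah29}, we move a relation among values to points $(\theta,\theta^Q)$ with $Q$ large. There it contradicts a fixed finite set of Pad\'e-type approximations. Such approximations are a standard tool for Mahler functions (see for example \cite{VW16}), and the ones we need exist by duality.
\end{itemize}

\subsubsection{Plan of the paper}

Part A occupies \S\ref{sec:span}. Steps (B1) and (B2) are in \S\ref{sec:mahler}, and Step (B3) is in \S\ref{sec:values}. Theorems \ref{thm:A} and \ref{thm:B} are deduced in \S\ref{sec:main}.

\section{Cyclotomic MZV's and CMPL's at roots of unity} \label{sec:span}

\subsection{Notation} \ppar

We view an array as the word $\fu=\alpha_1\cdots\alpha_r$ formed by its columns $\alpha_i=\binom{\epsilon_i}{s_i}$, and we write concatenation as a product. We put $\chi(\fu)=\epsilon_1\cdots\epsilon_r$. For columns $\alpha=\binom{\epsilon}{s}$ and $\beta=\binom{\epsilon'}{s'}$ we set
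\[ \alpha(d)=\frac{\epsilon^d}{\ell_d^s},\qquad \alpha\oplus\beta=\binom{\epsilon\epsilon'}{s+s'}, \]
so that $(\alpha\oplus\beta)(d)=\alpha(d)\beta(d)$. For $d\geq0$ we define
\begin{align*}
\Si_{<d}(\fu)&=\sum_{d>d_1>\dots>d_r\geq0}\alpha_1(d_1)\cdots\alpha_r(d_r),\\
\Si_{\geq d}(\fu)&=\sum_{d_1>\dots>d_r\geq d}\alpha_1(d_1)\cdots\alpha_r(d_r).
\end{align*}
Every nested sum attached to the empty array $\emptyset$ equals $1$. Let $H_w$ be the $k$-span of the sequences $(\Si_{<d}(\fu))_{d\geq0}$ with $\wt(\fu)=w$.

\begin{lemma} \label{lem:H}
1) If $h\in H_w$ and $\alpha$ is a column of weight $s$, then the sequence $d\mapsto\sum_{0\leq e<d}\alpha(e)h(e)$ lies in $H_{w+s}$.

2) We have $H_wH_{w'}\subset H_{w+w'}$.
\end{lemma}

\begin{proof}
Part 1 follows from $\sum_{e<d}\alpha(e)\Si_{<e}(\fu)=\Si_{<d}(\alpha\fu)$. For Part 2, expand $\Si_{<d}(\fu)\Si_{<d}(\fv)$ and group the terms according to the relative order of the two sets of indices. Each group is a sum $\Si_{<d}(\fn)$. The array $\fn$ interlaces the columns of $\fu$ and $\fv$, and two columns with the same index are joined by $\oplus$.
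\end{proof}

\subsection{From cyclotomic MZV's to CMPL's} \ppar

For $d\geq0$, let $A_{<d}$ be the $k$-vector space of polynomials of degree less than $d$. Put
\[ P_d(X)=X\prod_{0\neq a\in A_{<d}}\Big(1-\frac Xa\Big),\qquad S_d(s)=\sum_{a\in A_+,\ \deg a=d}\frac1{a^s}. \]
The roots of $P_d$ are simple and form a $k$-vector space. So $P_d$ is $k$-linear, that is, a linear combination of the monomials $X^{q^i}$. The following identities are classical \cite{Car35,Tha04}. The second is Thakur's fundamental relation \cite{Tha09}.

\begin{lemma} \label{lem:Carlitz}
For all $d\geq0$ we have
\begin{align}
P_{d+1}&=P_d-\ell_d^{1-q}P_d^q, \label{eq:rec}\\
\frac1{\ell_d^q}&=\frac{\ell_1}{\ell_{d+1}}\sum_{e=0}^d\frac1{\ell_e^{q-1}}, \label{eq:fund}\\
\sum_{s\geq1}S_d(s)X^{s-1}&=\frac1{\ell_d-P_d(X)}. \label{eq:gen}
\end{align}
\end{lemma}

\begin{proof}
Put $\lambda_d=P_d(\theta^d)\neq0$. The $k$-linear polynomial $P_d-\lambda_d^{1-q}P_d^q$ has degree $q^{d+1}$ and linear term $X$, and it vanishes on $A_{<d}$ and at $\theta^d$. Hence it equals $P_{d+1}$.

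Next, $P_{d+1}(\theta X)-\theta P_{d+1}(X)$ and $P_d(X)^q$ are both polynomials of degree $q^d$ in $X^q$ that vanish on $A_{<d}$. They are therefore proportional, and their leading coefficients give
\begin{equation} \label{eq:theta}
P_{d+1}(\theta X)-\theta P_{d+1}(X)=(\theta-\theta^{q^{d+1}})\lambda_d^{1-q}P_d(X)^q.
\end{equation}
At $X=\theta^d$ this reads $\lambda_{d+1}=(\theta-\theta^{q^{d+1}})\lambda_d$. Since $\lambda_0=1$, we get $\lambda_d=\ell_d$, which proves \eqref{eq:rec}. By \eqref{eq:rec}, the coefficient of $X^q$ in $P_{d+1}$ is $-\sum_{e\leq d}\ell_e^{1-q}$. Comparing coefficients of $X^q$ in \eqref{eq:theta} now gives \eqref{eq:fund}.

Finally, the roots of $\ell_d-P_d(X)=P_d(\theta^d-X)$ are the monic polynomials $a$ of degree $d$, and its derivative is $-1$. Taking the logarithmic derivative gives $\sum_a1/(a-X)=1/(\ell_d-P_d(X))$, which is \eqref{eq:gen}.
\end{proof}

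\begin{proposition} \label{prop:ZL}
1) If all columns of $\fu$ have weight at most $q$, then $\zeta_A(\fu)=\Li(\fu)$.

2) We have $\CZ_{N,w}\subset\CL_{N,w}$.
\end{proposition}

\begin{proof}
Since $P_d\equiv X \pmod{X^q}$, Eq.~\eqref{eq:gen} gives $S_d(s)=\ell_d^{-s}$ for $s\leq q$. This proves Part 1.

Let $p_i(d)$ be the coefficient of $X^{q^i}$ in $P_d$. Then $p_0=1$, and \eqref{eq:rec} gives
\[ p_i(d)=-\sum_{e<d}\ell_e^{1-q}\,p_{i-1}(e)^q \qquad (i\geq1). \]
By Lemma \ref{lem:H} and induction, $p_i\in H_{q^i-1}$. So for $1\leq j\leq s$, the coefficient $h_{s,j}(d)$ of $X^{s-1}$ in $P_d^{j-1}$ defines an element $h_{s,j}\in H_{s-j}$. Expanding \eqref{eq:gen} as a geometric series, we find $S_d(s)=\sum_{j=1}^s\ell_d^{-j}h_{s,j}(d)$.

Let $S_{<d}(\fu)$ be the part of the series $\zeta_A(\fu)$ in which all degrees are less than $d$. For $\fu=\binom\epsilon s\fv$ we have
\[ S_{<d}(\fu)=\sum_{e<d}\epsilon^eS_e(s)S_{<e}(\fv)=\sum_{j=1}^s\sum_{e<d}\frac{\epsilon^e}{\ell_e^j}\,h_{s,j}(e)S_{<e}(\fv). \]
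By Lemma \ref{lem:H} and induction on the depth, the sequence $(S_{<d}(\fu))_d$ lies in $H_{\wt(\fu)}$. Letting $d\to\infty$ proves Part 2.
\end{proof}

\subsection{An analogue of Brown-Deligne's theorems} \ppar

Fix $w\in\N$, and let $V$ be the $A_N$-module generated by the $\Li(\fu)$ of weight $w$. The next lemma is the reduction modulo $\theta$ of the carry relations \cite{IKN26,Lai26}, with roots of unity inserted.

\begin{lemma} \label{lem:carry}
Let $\fu,\fv$ be arrays, possibly empty, let $\alpha$ be a column, and let $\beta=\binom\epsilon q$ be a column of weight $q$. Whenever the arrays involved have weight $w$, the following congruences hold modulo $\theta V$:
\[ \Li(\fu\beta)\equiv0,\qquad \Li(\fu\beta\alpha\fv)+\Li\big(\fu(\beta\oplus\alpha)\fv\big)\equiv0. \]
\end{lemma}

\begin{proof}
Put $\fm=\emptyset$ in the first case and $\fm=\alpha\fv$ in the second. In both cases the left-hand side equals
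\[ \sum_{d\geq0}\Si_{\geq d+1}(\fu)\,\frac{\epsilon^d}{\ell_d^q}\,\Si_{<d+1}(\fm). \]
Let $\beta'=\binom\epsilon1$ and $h(e)=\Si_{<e}\binom1{q-1}\cdot\Si_{<e}(\fm)$, and note that $h(0)=0$. Inserting \eqref{eq:fund} and putting $e=d+1$ turns the sum into
\[ \epsilon^{-1}\ell_1\sum_{e\geq0}\Si_{\geq e}(\fu)\,\beta'(e)\,h(e). \]
By Lemma \ref{lem:H}, $h$ is a $k$-linear combination of sequences $\Si_{<e}(\fn)$ with $\wt(\fu\beta'\fn)=w$. Each of them contributes $\Li(\fu\beta'\fn)$ to the last sum, plus $\Li(\fu'(\delta\oplus\beta')\fn)$ if $\fu=\fu'\delta$ is nonempty with last column $\delta$. Hence that sum lies in $V$. Since $\theta$ divides $\ell_1$, the lemma follows.
\end{proof}

\begin{theorem} \label{thm:span}
We have $\CZ_{N,w}=\CL_{N,w}$, and this space is spanned by $\CS_{N,w}$.
\end{theorem}

\begin{proof}
We first recall why a subset $\mathcal B\subset V$ that spans $V/\theta V$ also spans $\CL_{N,w}$. Let $\mathbf x$ be the vector formed by the finitely many $\Li(\fu)$ of weight $w$. By assumption there is a square matrix $E$ over $A_N$ such that the entries of $(1-\theta E)\mathbf x$ lie in the span of $\mathcal B$. The matrix $1-\theta E$ is invertible over $K_N$, because its determinant is $1$ modulo $\theta$.

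By Lemma \ref{lem:carry}, splitting a column $\binom\epsilon s$ with $s>q$ into $\binom1q\binom\epsilon{s-q}$ only changes the sign of the class of $\Li(\fu)$ in $V/\theta V$. So $V/\theta V$ is spanned by those $\Li(\fu)$ in which all columns have weight at most $q$. Therefore these elements span $\CL_{N,w}$, and Proposition \ref{prop:ZL} gives $\CL_{N,w}=\CZ_{N,w}$.

Now let $\fu$ be such an array. If its last column has weight $q$, then $\Li(\fu)\equiv0$. Otherwise $\fu$ is a concatenation of blocks with weights $(q,\dots,q,s)$, where $0<s<q$ and the string of $q$'s may be empty. Using Lemma \ref{lem:carry}, we merge each block into a single column, from right to left. We obtain $\Li(\fu)\equiv\pm\Li(\fv)$ with $\fv$ reduced. Thus $\CS_{N,w}$ spans $V/\theta V$, and hence $\CL_{N,w}$.
\end{proof}

\section{Mahler functions connected to CMPL's at roots of unity} \label{sec:mahler}

In this section and the next, we fix $w\in\N$ and let $I$ be the finite set of reduced arrays of weight at most $w$, including $\emptyset$. Every prefix of an element of $I$ lies in $I$. The degree of a rational function is the degree of its numerator minus that of its denominator. The degree of a Laurent series in $1/\theta$ or $1/z$ is the largest exponent of $\theta$ or $z$ in it. We set $\deg0=-\infty$.

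\subsection{The deformation series} \ppar

Let $t$ and $z$ be variables. Consider the ring
\[ \mathcal R=k_N[[t/z,1/z]][z]\ \subset\ k_N(t)(\!(1/z)\!). \]
Its elements are the series $\sum_{m\leq m_0}c_m(t)z^m$ with $c_m\in k_N[t]$ and $m+\deg c_m$ bounded above. It contains $k_N[t,z]$. For an integer $Q\geq2$, substituting $t/z\mapsto\theta^{1-Q}$ and $1/z\mapsto\theta^{-Q}$ in power series defines a ring homomorphism
\[ \mathcal R\longrightarrow K_{N,\infty},\qquad f\longmapsto f[Q]:=f(\theta,\theta^Q). \]

We put $\ell_d(t,z)=\prod_{i=0}^{d-1}(t-z^{q^i})$ and
\[ L_\fu(t,z)=\sum_{d_1>\dots>d_r\geq0}\frac{\epsilon_1^{d_1}\cdots\epsilon_r^{d_r}}{\ell_{d_1}(t,z)^{s_1}\cdots\ell_{d_r}(t,z)^{s_r}}. \]
Since $1/\ell_d(t,z)\in z^{-d}k_N[[t/z,1/z]]$, this series converges in $k_N[[t/z,1/z]]$ and can be specialized term by term.

We need two specializations. First, if $Q=q^{\nu+1}$ with $\nu\geq0$, then $\ell_d(\theta,\theta^Q)=\ell_{\nu+d}/\ell_\nu$. Hence
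\begin{equation} \label{eq:tail}
\Si_{\geq\nu}(\fu)=\chi(\fu)^\nu\,\ell_\nu^{-\wt(\fu)}\,L_\fu[Q].
\end{equation}
Second, if $y$ is a new variable, then $\ell_d(0,-y^{1-q})=y^{1-q^d}$. Hence
\begin{equation} \label{eq:zero}
L_\fu(0,-y^{1-q})=y^{-\wt(\fu)}F_\fu(y),
\end{equation}
where
\[ F_\fu(y)=\sum_{d_1>\dots>d_r\geq0}\epsilon_1^{d_1}\cdots\epsilon_r^{d_r}\,y^{s_1q^{d_1}+\dots+s_rq^{d_r}}\in k_N[[y]]. \]

\subsection{Linear independence of the deformation series} \ppar

The next lemma is the only place in Part B where the condition $q\nmid s_i$ is used.

\begin{lemma} \label{lem:F}
The series $F_\fu$, $\fu\in I$, are linearly independent over $k_N(y)$.
\end{lemma}

\begin{proof}
Put $G_\fu(y)=\chi(\fu)F_\fu(y^q)$. This is the part of $F_\fu$ in which all indices $d_i$ are positive. Separating the terms with $d_r=0$, we get $F_{\fv\alpha}=G_{\fv\alpha}+y^{\wt(\alpha)}G_\fv$ for every array $\fv$ and every column $\alpha$. By induction on the depth,
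\begin{equation} \label{eq:G}
G_{\fv\alpha}=F_{\fv\alpha}-y^{\wt(\alpha)}F_\fv+\cdots,
\end{equation}
where the dots stand for a $k_N[y]$-linear combination of the $F_{\fv'}$ with $\fv'$ a proper prefix of $\fv$.

Suppose the lemma is false. Choose a total order on $I$ along which the depth does not decrease. Let $\fm$ be the first array such that $F_\fm$ lies in the span of its predecessors. These predecessors are linearly independent, so there is a \emph{unique} relation
\begin{equation} \label{eq:min}
\sum_{\fu\in I}a_\fu(y)F_\fu=0,\qquad a_\fu\in k_N(y),\quad a_\fm=1,\quad a_\fu=0\text{ for }\fu>\fm.
\end{equation}
Since $F_\emptyset=1$, the depth $r$ of $\fm$ is positive. Replacing $y$ by $y^q$ and multiplying by $\chi(\fm)$, we obtain
\[ \sum_{\fu\in I}\frac{\chi(\fm)}{\chi(\fu)}\,a_\fu(y^q)\,G_\fu=0. \]
When expanded by \eqref{eq:G}, this is again a relation of the form \eqref{eq:min}. So the two relations have the same coefficients.

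For $\fu$ of depth $r$, the coefficients of $F_\fu$ give $\chi(\fm)a_\fu(y^q)=\chi(\fu)a_\fu(y)$. The substitution $y\mapsto y^q$ multiplies by $q$ the number of poles of a rational function on $\mathbb P^1$, counted with multiplicity. Hence $a_\fu$ is a constant, and it vanishes unless $\chi(\fu)=\chi(\fm)$.

Write $\fm=\fv\binom\epsilon s$. The coefficients of $F_\fv$ now give
\begin{equation} \label{eq:AS}
\epsilon\,a_\fv(y^q)-a_\fv(y)=\sum_\alpha a_{\fv\alpha}\,y^{\wt(\alpha)},
\end{equation}
where $\alpha$ runs over the columns with upper entry $\epsilon$ such that $\fv\alpha\in I$. These columns have distinct weights, none divisible by $q$, and one of the constants $a_{\fv\alpha}$ is $1$. So the right-hand side of \eqref{eq:AS} has positive degree not divisible by $q$. But the left-hand side has degree $q\deg a_\fv$ if $\deg a_\fv>0$, and degree at most $0$ otherwise. This is a contradiction.
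\end{proof}

\begin{proposition} \label{prop:L}
The series $L_\fu$, $\fu\in I$, are linearly independent over $k_N(t,z)$.
\end{proposition}

\begin{proof}
A non-trivial relation can be scaled so that its coefficients lie in $k_N[t,z]$ and are not all divisible by $t$. Set $t=0$ and $z=-y^{1-q}$. By \eqref{eq:zero} we get a non-trivial relation among the $F_\fu$, contrary to Lemma \ref{lem:F}.
\end{proof}

\section{Linear independence of CMPL's at roots of unity} \label{sec:values}

\subsection{Auxiliary lemmas} \ppar

\begin{lemma} \label{lem:deg}
Let $f\in\mathcal R$ be nonzero. Then $f[Q]\neq0$ for large $Q$, and $\deg f[Q]=Q\deg_zf+O(1)$ as $Q\to\infty$.
\end{lemma}

\begin{proof}
Write $f=\sum_{m\leq m_0}c_m(t)z^m$ with $c_{m_0}\neq0$ and $m+\deg c_m\leq B$. In $f[Q]$, the term of index $m_0$ has degree $m_0Q+\deg c_{m_0}$. Every other term has degree at most $B+(m_0-1)(Q-1)$, which is less than $m_0Q$ for large $Q$.
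\end{proof}

The following lemma takes the place of the ABP criterion.

\begin{lemma} \label{lem:spec}
Let $f_0=1,f_1,\dots,f_n\in\mathcal R$ be linearly independent over $k_N(t,z)$, and let $C\in\N$. For all sufficiently large $Q$, there is no non-trivial relation
\[ \sum_{j=0}^nc_j\,f_j[Q]=0\qquad\text{with } c_j\in A_N \text{ and } \deg c_j\leq CQ. \]
\end{lemma}

\begin{proof}
Put $M=C+1$, and write $[z^m]g$ for the coefficient of $z^m$ in a series $g$.

\medskip
\noindent{\bf Step 1.} We construct approximations that do not depend on $Q$. We claim that the $k_N(t)$-linear map
\[ k_N(t)[z]\longrightarrow k_N(t)^{nM},\qquad b\longmapsto\big([z^{-m}](bf_j)\big)_{1\leq j\leq n,\ 1\leq m\leq M} \]
is surjective. If not, some nonzero linear form $(\lambda_{j,m})$ vanishes on its image. This means that $[z^{-1}](bg)=0$ for all $b$, where
\[ g=\sum_{j=1}^n\Big(\sum_{m=1}^M\lambda_{j,m}z^{m-1}\Big)f_j. \]
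Taking $b=1,z,z^2,\dots$ shows that $g\in k_N(t)[z]$. This contradicts the independence of $1,f_1,\dots,f_n$, and the claim follows.

For $1\leq i\leq n$, take a preimage of the standard basis vector of index $(i,M)$, and clear its denominators in $t$ to get $b_i\in k_N[t,z]$. Separating the nonnegative and the negative powers of $z$, we write
\[ b_if_j=p_{ij}+r_{ij}\qquad(1\leq j\leq n) \]
with $p_{ij}\in k_N[t,z]$ and $r_{ij}\in\mathcal R$. By construction, $\deg_zr_{ii}=-M$, and $\deg_zr_{ij}<-M$ for $j\neq i$. By Lemma \ref{lem:deg}, for all large $Q$ and all $i$ we have
\begin{equation} \label{eq:small}
-\infty<\deg r_{ii}[Q]<-CQ,\qquad \deg r_{ij}[Q]<\deg r_{ii}[Q]\quad(j\neq i).
\end{equation}

\medskip
\noindent{\bf Step 2.} Suppose that a non-trivial relation exists for such a $Q$. Since $f_0=1$, the polynomials $c_1,\dots,c_n$ are not all zero. Let $c_i$ be one of largest degree among them. Multiplying the relation by $b_i[Q]$ gives
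\[ \sum_{j=1}^nc_j\,r_{ij}[Q]=-c_0\,b_i[Q]-\sum_{j=1}^nc_j\,p_{ij}[Q]. \]
The right-hand side is a polynomial in $\theta$. On the left, by \eqref{eq:small}, the term $j=i$ is nonzero, has negative degree, and has larger degree than every other term. So the left-hand side is nonzero of negative degree, a contradiction.
\end{proof}

\subsection{From functions to values} \ppar

\begin{theorem} \label{thm:indep}
The values $\Li(\fu)$, where $\fu$ runs over the reduced arrays of all weights, are linearly independent over $K_N$.
\end{theorem}

\begin{proof}
Since $w$ is arbitrary, it suffices to treat the arrays in $I$. Suppose that $\sum_{\fm\in I}a_\fm\Li(\fm)=0$ with $a_\fm\in A_N$ not all zero. Let $\nu\geq0$ and $Q=q^{\nu+1}$. Sorting the terms of $\Li(\fm)$ by the number of indices that are at least $\nu$, we get
\[ \Li(\fm)=\sum_{\fu\fv=\fm}\Si_{\geq\nu}(\fu)\Si_{<\nu}(\fv). \]
We insert this in the relation, apply \eqref{eq:tail} and multiply by $\ell_\nu^w$. The result is
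\[ \sum_{\fu\in I}c_\fu\,L_\fu[Q]=0,\qquad c_\fu=\chi(\fu)^\nu\sum_{\fv:\ \fu\fv\in I}a_{\fu\fv}\,\ell_\nu^{\,w-\wt(\fu)}\Si_{<\nu}(\fv). \]
The coefficients have the following properties.
\begin{itemize}
\item They lie in $A_N$, because $\ell_d$ divides $\ell_\nu$ for $d<\nu$ and $\wt(\fv)\leq w-\wt(\fu)$.

\item They have degree at most $(w+1)Q$ once $Q\geq\max_\fm\deg a_\fm$, because $\deg\Si_{<\nu}(\fv)\leq0$ and $\deg\ell_\nu=q+\dots+q^\nu<Q$.

\item They are not all zero. Indeed, if $\fu$ has maximal depth among the arrays with $a_\fu\neq0$, then $c_\fu=\chi(\fu)^\nu a_\fu\ell_\nu^{\,w-\wt(\fu)}$.
\end{itemize}
By Proposition \ref{prop:L}, Lemma \ref{lem:spec} applies to the family $(L_\fu)_{\fu\in I}$, which contains $L_\emptyset=1$. Taking $C=w+1$ and $\nu$ large, we reach a contradiction.
\end{proof}

\section{Proof of the main theorems} \label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
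The family $\CS_{N,w}$ spans $\CZ_{N,w}$ by Theorem \ref{thm:span}, and it is linearly independent by Theorem \ref{thm:indep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A}, $d_N(w)$ is the number of reduced arrays of weight $w$. There are $\sum_r\binom{w-1}{r-1}\gamma_N^r=\gamma_N(\gamma_N+1)^{w-1}$ arrays of weight $w$ in all. For $w<q$ they are all reduced. For $w=q$ the only exceptions are the $\gamma_N$ arrays of depth one. Finally, a reduced array is a word in the columns whose weight is not divisible by $q$, so
\[ 1+\sum_{w\geq1}d_N(w)X^w=\Big(1-\gamma_N\sum_{s\geq1,\ q\nmid s}X^s\Big)^{-1}=\frac{1-X^q}{1-\gamma_N(X+\dots+X^{q-1})-X^q}. \]
This gives the recurrence for $w>q$.
\end{proof}

\begin{remark}
1) The proof is effective. Proposition \ref{prop:ZL} writes any cyclotomic MZV explicitly in terms of CMPL's, and the proof of Lemma \ref{lem:carry} computes the matrix $E$ in the proof of Theorem \ref{thm:span}. Inverting $1-\theta E$ then gives the coordinates in the basis $\CS_{N,w}$.

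2) Splitting columns as in the proof of Theorem \ref{thm:span} maps the reduced arrays of weight $w$ bijectively onto the arrays of weight $w$ with $s_i\leq q$ for all $i$, with $s_r<q$, and with $\epsilon_i=1$ whenever $s_i=q$. The corresponding values $\zeta_A(\fu)=\Li(\fu)$ span $V/\theta V$, and there are $d_N(w)$ of them. So they also form a basis of $\CZ_{N,w}$. For $N=1$ this is Thakur's basis, established in \cite{CCM23,IKLNP1}.
\end{remark}

\end{document}
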